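\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}^2}}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\HM}{\widehat{HM}}

\begin{document}

\title{Kodaira Dimension of Luttinger Surgeries along Klein Bottles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how Luttinger surgery along a Lagrangian Klein bottle can change the Kodaira dimension of a closed symplectic four-manifold. The pairs of distinct values that occur are exactly $\{-\infty,0\}$, $\{-\infty,1\}$, $\{0,1\}$ and $\{1,2\}$. The Kodaira dimension can drop only if exactly one exceptional class has odd intersection with the Klein bottle. We also show that six such surgeries can lead from a rational surface to a manifold of general type.
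\end{abstract}

\maketitle

\section{Introduction}

Luttinger surgery along a Lagrangian torus preserves minimality and symplectic Kodaira dimension, by work of Welschinger \cite{W} and Ho--Li \cite{HL}. Iida \cite{I} used this invariance to give a negative answer to Auroux's question \cite{A}, which asks whether integral symplectic four-manifolds with the same characteristic numbers are related by such surgeries.

The surgery is also defined along Lagrangian Klein bottles, see Nemirovski \cite{N} and Shevchishin \cite{Sh}, and here the situation is different. Adaloglou--Evans \cite{AE} showed that it turns $S^2\times S^2$ into $\CP\#\CPb$. Dai--Hao--Ning \cite{DHN} have proposed a version of Auroux's question for Klein bottles, and they constructed a surgery changing the Kodaira dimension from $1$ to $2$. This leaves the problem of finding which changes are possible and what causes them. We solve it in this note. All four-manifolds are connected, and closed unless stated otherwise.

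Section \ref{pre} describes the surgery and collects what we need about Kodaira dimension $\kappa$ and Seiberg--Witten invariants. If $\kappa(X)\ge0$, let $c(X)$ be the square of the canonical class of the minimal model of $X$. If $\kappa(X)=-\infty$, put $c(X)=0$. Our main result is the following.

\begin{theorem}\label{main}
Let $X'$ be obtained from the symplectic four-manifold $X$ by Luttinger surgery along a Lagrangian Klein bottle.
\begin{enumerate}
\item If $\kappa(X)\ne\kappa(X')$, then $\{\kappa(X),\kappa(X')\}$ is one of
\[
\{-\infty,0\},\qquad\{-\infty,1\},\qquad\{0,1\},\qquad\{1,2\}.
\]
In the first two cases the manifold with $\kappa=-\infty$ is rational.
\item $|c(X)-c(X')|\le1$.
\item All four pairs in (1) occur, and equality in (2) occurs with both manifolds of general type.
\end{enumerate}
\end{theorem}

Parts (1) and (2) are proved in Section \ref{kod}. The same argument isolates the only situation in which the Kodaira dimension can drop.

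\begin{theorem}\label{mono}
Let $\kappa(X)\ge0$, and let $X'$ be obtained by surgery along the Lagrangian Klein bottle $L\subset X$. Let $n$ be the number of exceptional classes of $X$ having odd intersection with $L$. If $n\ne1$, then
\[
\kappa(X')\ge\kappa(X)\qquad\text{and}\qquad c(X')\ge c(X).
\]
In particular this holds if $X$ is minimal or if $[L]=0\in H_2(X;\Z_2)$.
\end{theorem}

For tori one moves the exceptional spheres off the Lagrangian. This is impossible when $n>0$, so we argue in two other steps. First we show that the surgery preserves the mod $2$ Seiberg--Witten invariant of every class having even intersection with $L$ (Theorem \ref{sw}). Then we average over the sums of exceptional classes to which this applies. The first step is analogous to the rational blow-down formula of Fintushel--Stern \cite{FS2}. The second is in the spirit of LeBrun's use of the convex hull of monopole classes \cite{LB}.

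Section \ref{ex} proves part (3) of Theorem \ref{main}. We show that, after one blow-up, the blow-down of a symplectic $-4$-sphere can always be undone smoothly by a Klein bottle surgery. The Kodaira dimension of $-4$-blow-downs was studied by Dorfmeister \cite{D}, and known examples then supply all four pairs. The construction also shows that the restrictions in Theorem \ref{main}(1) disappear under iteration.

\begin{theorem}\label{iter}
There is a symplectic form on $\CP\#13\CPb$ from which six Klein bottle surgeries produce a manifold of Kodaira dimension $2$.
\end{theorem}

Finally, Section \ref{odd} shows that the number $n$ is itself strongly restricted.

\begin{theorem}\label{four}
Assume that $b^+(X)>1$ and that $H_1(X;\Z)$ is torsion free. Then $n\in\{0,1,2,4\}$ for every Lagrangian Klein bottle in $X$, and each of these values occurs.
\end{theorem}

\section{Preliminaries}\label{pre}

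We write $\omega$ for a symplectic form and for its class, and $K$ or $K_X$ for the canonical class. Homology and cohomology are identified by Poincar\'e duality.

\subsection{The surgery}

Write the Klein bottle $L$ as the quotient of $\R^2$ by
\[
(x,y)\mapsto(x+\tfrac12,-y),\qquad(x,y)\mapsto(x,y+1).
\]
Let $N$ be a small disc bundle in $T^*L$ and let $Y=\partial N$. If $\theta$ is the argument of a covector, then $Y$ is the quotient of $\R^2\times S^1$ by
\begin{equation}\label{Y}
(x,y,\theta)\mapsto(x+\tfrac12,-y,-\theta),\qquad(x,y,\theta)\mapsto(x,y+1,\theta).
\end{equation}
It carries the contact form $\cos\theta\,dx+\sin\theta\,dy$. Denote the $\theta$-circle by $\mu$ and the $y$-circle by $\beta$. Then
\[
H_1(Y;\Z)=\Z\oplus\Z_2\beta\oplus\Z_2\mu,
\]
and $\mu$ generates the kernel of the map to $H_1(N;\Z)$.

Choose an odd function $v$ with $v(\theta+2\pi)=v(\theta)+1$ whose derivative is supported near $2\pi\Z$. Let $u$ be an even periodic function with $u'=-v'\tan\theta$. The map
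\[
f(x,y,\theta)=(x+u(\theta),\,y+v(\theta),\,\theta)
\]
descends to $Y$, preserves the contact form, and satisfies $f_*\mu=\mu+\beta$.

\begin{definition}[\cite{N}, \cite{DHN}]
Let $L\subset X$ be Lagrangian, identify $N$ with a Weinstein neighborhood of $L$, and put $W=X\setminus\operatorname{int}N$. The \emph{Luttinger surgery} along $L$ is the symplectic manifold $X'$ obtained by gluing $N$ back to $W$ by $f$ or $f^{-1}$.
\end{definition}

The symplectic forms of $X$ and $X'$ agree on $W$. The zero section is a Lagrangian Klein bottle $L'\subset X'$, and $X$ is a surgery along $L'$. Thus the roles of $X$ and $X'$ are symmetric.

\subsection{Classes under the surgery}

We have $H^2(N;\Z)=\Z_2$. A class $A\in H^2(X;\Z)$ is called \emph{even} if $A|_N=0$, that is, if $A\cdot L=0$ modulo $2$. Otherwise it is called \emph{odd}. The same terms are used for $(X',L')$. The following lemma is essentially contained in \cite[Section 2]{DHN}.

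\begin{lemma}\label{classes}
Restriction to $W$ identifies $H^i(X;\R)$ with $H^i(X';\R)$ for $i=1,2$. These identifications preserve cup products, the symplectic class and the canonical class. Restriction to $W$ also gives an isomorphism $A\mapsto A'$ between the groups of even classes of $X$ and $X'$.
\end{lemma}

\begin{proof}
The map $H^1(N;\Z)\to H^1(Y;\Z)$ is an isomorphism. By Mayer--Vietoris, $H^1(X;\R)=H^1(W;\R)$, and a class in $H^2(X;\Z)$ is the same as a pair of classes on $W$ and $N$ that agree on $Y$. Hence the even classes are identified with the kernel of $H^2(W;\Z)\to H^2(Y;\Z)$. Since $H^2(N;\R)=0$, the group $H^2(X;\R)$ is identified with the corresponding real kernel. The same holds for $X'$.

Every real class of degree two has a representative supported in the interior of $W$, so products can be computed there. Finally, the two symplectic forms agree on $W$.
\end{proof}

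From now on we write $H^2(X;\R)=H^2(X';\R)$. In particular $b^+(X)=b^+(X')$.

\subsection{Minimality and Kodaira dimension}

An \emph{exceptional class} is the class of an embedded symplectic sphere of square $-1$. Blowing down a maximal family of disjoint such spheres $E_1,\dots,E_k$ gives a minimal model $(Z,\omega_Z)$, see \cite{M}. We have an orthogonal splitting
\[
H^2(X;\Z)=H^2(Z;\Z)\oplus\Z E_1\oplus\dots\oplus\Z E_k,\qquad K_X=K_Z+\sum E_i,
\]
and $\omega_Z$ is the projection of $\omega$ to the first summand.

\begin{definition}[\cite{L}]
The Kodaira dimension of $X$ is
\[
\kappa(X)=\begin{cases}
-\infty&\text{if }K_Z\cdot\omega_Z<0\text{ or }K_Z^2<0,\\
0&\text{if }K_Z\cdot\omega_Z=0\text{ and }K_Z^2=0,\\
1&\text{if }K_Z\cdot\omega_Z>0\text{ and }K_Z^2=0,\\
2&\text{if }K_Z\cdot\omega_Z>0\text{ and }K_Z^2>0.
\end{cases}
\]
\end{definition}

We use the following standard facts, see \cite{L} and \cite{L2}.
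\begin{itemize}
\item The numbers $\kappa(X)$ and $c(X)$ depend only on the oriented diffeomorphism type. For K\"ahler surfaces, $\kappa$ is the holomorphic Kodaira dimension.
\item $\kappa(X)=-\infty$ if and only if $X$ is rational or ruled, and then $b^+(X)=1$.
\item If $\kappa(X)\ge0$, then $E_1,\dots,E_k$ are all the exceptional classes of $X$. In this case $\kappa(X)=0$ if and only if $K_Z$ vanishes in real cohomology.
\end{itemize}

If $b^+=1$, the \emph{forward cone} is the closed convex cone of real classes $a$ with $a^2\ge0$ and $a\cdot\omega\ge0$. The light cone lemma states that $a\cdot b\ge0$ for $a,b$ in this cone, with strict inequality if $a\ne0$ and $b^2>0$.

\begin{lemma}\label{num}
If $K_X^2\ge0$ and $K_X\cdot\omega>0$, then $\kappa(X)\ge1$ and $c(X)\ge K_X^2$. If $b^+(X)=1$ and $K_X^2=K_X\cdot\omega=0$, then $\kappa(X)=0$.
\end{lemma}

\begin{proof}
The first claim is clear if $X$ is minimal. Otherwise $K_Z^2>K_X^2\ge0$, so $\kappa(X)$ is $2$ or $-\infty$. In the latter case $b^+=1$, and the light cone lemma gives $K_Z\cdot\omega_Z=K_X\cdot\omega_Z>0$, a contradiction.

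In the second claim $K_X$ vanishes in real cohomology by the light cone lemma. Hence $X$ is minimal and $\kappa(X)=0$.
\end{proof}

\subsection{Seiberg--Witten invariants}

For $A\in H^2(X;\Z)$, let $\mathfrak s_A$ be the canonical spin$^c$ structure twisted by $A$. Its moduli space has dimension $d(A)=A^2-K\cdot A$. Let $\SW_X(A)\in\Z_2$ be its mod $2$ Seiberg--Witten invariant, which is zero if $d(A)<0$. If $b^+=1$, we use the chamber of Taubes's perturbation by a large multiple of $\omega$.

\begin{theorem}\label{facts}
The following hold.
\begin{enumerate}
\item \textup{(\cite{T1}, \cite{T2})} $\SW_X(0)=1$. If $\SW_X(A)=1$ and $A\ne0$, then $A$ is represented by a $J$-holomorphic curve, possibly reducible and with multiplicities, for every compatible $J$.
\item If $b^+(X)>1$, then $\SW_X(K-A)=\SW_X(A)$.
\item \textup{(\cite{FS1}, \cite{LL})} Write $A=A_0+\sum m_iE_i$ with $A_0\in H^2(Z;\Z)$, so that $d(A)=d(A_0)-\sum m_i(m_i-1)$. If $d(A)\ge0$, then $\SW_X(A)=\SW_Z(A_0)$.
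\end{enumerate}
\end{theorem}

We record a well-known consequence.

\begin{lemma}\label{nef}
Let $Z$ be minimal and $\SW_Z(A)=\SW_Z(B)=1$. Then $A\cdot B\ge0$. Moreover $A\cdot\omega_Z>0$ unless $A=0$.
\end{lemma}

\begin{proof}
For generic $J$, an irreducible $J$-holomorphic curve $C$ satisfies $C^2-K\cdot C\ge0$. By adjunction it also satisfies $C^2+K\cdot C\ge-2$. Hence $C^2\ge-1$, with equality only for an exceptional sphere. So all irreducible curves in $Z$ have non-negative square. Now apply Theorem \ref{facts}(1) and positivity of intersections.
\end{proof}

\section{Kodaira dimension}\label{kod}

In this section we prove Theorem \ref{mono} and parts (1) and (2) of Theorem \ref{main}. Suppose that $\kappa(X)\ge0$, and let $n$ be the number of odd exceptional classes. Define a real class $D$ by
\[
D=\begin{cases}K_Z&\text{if }n\ne1,\\ K_Z+E&\text{if $n=1$ and $E$ is the odd exceptional class.}\end{cases}
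\]
Note that $D\cdot\omega\ge0$. Apart from the case of irrational ruled manifolds, both theorems reduce to the following statement.

\begin{theorem}\label{key}
Assume that $\kappa(X)\ge0$ and $D^2\ge0$. Then $\kappa(X')\ge0$ and $c(X')\ge D^2$. If moreover $D\ne0$, then $\kappa(X')\ge1$.
\end{theorem}

\subsection{Irrational ruled manifolds}

Here the cohomology ring suffices.

\begin{lemma}\label{irr}
If $X'$ is irrational ruled, then so is $X$.
\end{lemma}

\begin{proof}
Let $F$ be the class of a symplectic fiber of $X'$. Then $F^2=0$, $F\cdot\omega>0$ and $K\cdot F=-2$. Also $F$ is the product of two classes of degree one pulled back from the base. By Lemma \ref{classes} all these statements hold in $X$, and $b^+(X)=1$. In particular $F$ vanishes on every sphere in $X$, so $K_Z\cdot F=-2$.

If $\kappa(X)\ge0$, then $K_Z$ and $F$ both lie in the forward cone, which contradicts the light cone lemma. Hence $\kappa(X)=-\infty$. Since $b_1(X)>0$, the manifold $X$ is irrational ruled.
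\end{proof}

\subsection{A gluing result}

We use the monopole Floer homology of Kronheimer--Mrowka \cite{KM} with coefficients in $\Z_2$. Let $\mathfrak t$ be the canonical spin$^c$ structure of $N$ and let $\mathfrak s=\mathfrak t|_Y$. The first Chern class of $\mathfrak s$ is torsion, so $\HM(Y,\mathfrak s)$ has an absolute rational grading. Floer homology of flat three-manifolds is treated in \cite[Section 37]{KM}. We give the argument in the case we need.

\begin{lemma}\label{floer}
The group $\HM(Y,\mathfrak s)$ has dimension at most one in each degree.
\end{lemma}

\begin{proof}
By \eqref{Y}, the metric $dx^2+dy^2+d\theta^2$ descends to a flat metric on $Y$. By the Weitzenb\"ock formula, all solutions of the unperturbed equations are reducible. Since $b_1(Y)=1$, they form a circle $\mathbb T$ of spin$^c$ connections with flat determinant.

We claim that the Dirac operator of every connection in $\mathbb T$ is invertible. As the metric is flat, a harmonic spinor would be parallel. So it is enough to show that the holonomy around $\mu$ is $-1$.

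Give $N=(\R^2\times D^2)/\!\sim$ the product of the flat metric with an $O(2)$-invariant metric on $D^2$ that is cylindrical near the boundary. Since $c_1(\mathfrak t)$ is torsion, $\mathfrak t$ has a spin$^c$ connection with flat determinant. Its restriction to $Y$ lies in $\mathbb T$. A fiber $D^2$ has total curvature $2\pi$, and the determinant connection is flat on it. The holonomy around $\mu=\partial D^2$ is therefore the spin lift of a full rotation, which is $-1$. Any other connection in $\mathbb T$ differs from this one by a closed one-form. That form has zero period on the torsion class $\mu$. This proves the claim.

Now perturb the equations by a small perfect Morse function on $\mathbb T$, as in \cite[Section 36.1]{KM}. By compactness and the claim, no irreducible critical points appear, and there is no spectral flow along $\mathbb T$. The complex computing $\HM(Y,\mathfrak s)$ is thus generated by two towers of reducible critical points, one over each critical point in $\mathbb T$. Each tower has at most one generator in every second degree. The two towers have opposite parity, because the Morse indices are $0$ and $1$. Hence the complex has at most one generator in each degree.
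\end{proof}

\begin{theorem}\label{sw}
For every even class $A\in H^2(X;\Z)$ we have
\[
\SW_X(A)=\SW_{X'}(A').
\]
\end{theorem}

\begin{proof}
By Lemma \ref{classes}, $d(A)=d(A')$, and we may assume this number is non-negative. The structures $\mathfrak s_A$ and $\mathfrak s_{A'}$ agree on $W$, and both restrict to $\mathfrak t$ on $N$. As $H^1(N;\Z)\to H^1(Y;\Z)$ is onto, each of them is determined by these two restrictions.

Remove a ball from $N$ and regard the result as a cobordism from $S^3$ to $Y$. With the structure $\mathfrak t$, it sends the top generator of $\HM(S^3)$ to a homogeneous element $\psi\in\HM(Y,\mathfrak s)$. Since $f$ is a contactomorphism, it preserves $\mathfrak s$. It therefore induces a degree-preserving automorphism $f_*$ of $\HM(Y,\mathfrak s)$. By Lemma \ref{floer}, such an automorphism is the identity over $\Z_2$. Hence $f_*\psi=\psi$.

Suppose first that $b^+(W)=b^+(X)>1$. We use the composition law for the map $\overrightarrow{HM}$, see \cite[Sections 3.5, 3.6 and 27]{KM}. It provides a linear functional $\Lambda$ on $\HM(Y,\mathfrak s)$, depending only on $W$, $\mathfrak s_A|_W$ and the insertion $U^{d(A)/2}$, such that
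\begin{equation}\label{pair}
\SW_X(A)=\Lambda(\psi),\qquad\SW_{X'}(A')=\Lambda(f_*^{\pm1}\psi).
\end{equation}
This proves the theorem in this case.

The hypothesis $b^+(W)>1$ enters the proof of \eqref{pair} only to avoid reducible solutions, both on $W$ with cylindrical ends and as the metric and perturbation vary. If $b^+=1$, we avoid them by the usual choice of chamber (compare \cite[Section 27.5]{KM}). Choose a closed two-form $\eta$, supported in the interior of $W$, that represents the symplectic class of $X$. By Lemma \ref{classes} it represents that of $X'$ as well. Perturb the equations by $r\eta^+$, with the sign of Taubes's perturbation. The equations on $N$ and on the neck are unaffected.

A reducible solution would give a closed anti-self-dual form whose class differs from $r[\eta]$ by a fixed multiple of $c_1(\mathfrak s_A)$. For large $r$ this class has large positive square, which is impossible. The estimate does not involve the metric, and the small auxiliary perturbations change it by a bounded amount. So there are no reducibles on $W$ with cylindrical ends, or on $X$ or $X'$ for any neck length. By the light cone lemma, this perturbation lies in Taubes's chamber on both $X$ and $X'$. Hence \eqref{pair} holds again, with $\Lambda$ defined by this one perturbation on $W$.
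\end{proof}

\subsection{Averaging the exceptional classes}

\begin{proof}[Proof of Theorem \ref{key}]
For $I\subset\{1,\dots,k\}$ put $B_I=\sum_{i\in I}E_i$. Let $G$ be the set of all $I$ for which $B_I$ is even. It is a subgroup of $\Z_2^k$.

An even exceptional class is itself an even sum. An odd one occurs in an even sum exactly when there is a second odd one. If the $i$-th coordinate does not vanish identically on $G$, it equals $1$ on exactly half of $G$. By the definition of $D$ it follows that
\begin{equation}\label{avg}
K=D+\frac{2}{|G|}\sum_{I\in G}B_I
\end{equation}
in real cohomology.

By Theorem \ref{facts} we have $\SW_X(B_I)=1$. So Theorem \ref{sw} gives $\SW_{X'}(B_I')=1$ for every $I\in G$. Let $Z'$ be a minimal model of $X'$. Denote the projections of $B_I'$ and $D$ to the cohomology of $Z'$ by $R_I$ and $D_0$. Theorem \ref{facts}(3) gives $\SW_{Z'}(R_I)=1$, and \eqref{avg} becomes
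\[
K_{Z'}=D_0+R,\qquad R=\frac{2}{|G|}\sum_{I\in G}R_I.
\]
The kernel of the projection is negative definite and $D^2\ge0$. Therefore
\begin{equation}\label{proj}
D_0^2\ge D^2\ge0,\qquad\text{and $D_0=0$ only if $D=0$.}
\end{equation}

\medskip
\noindent$\mathbf{b^+=1}$: The classes $D$ and $\omega_{Z'}$ lie in the forward cone of $X'$, so $D_0\cdot\omega_{Z'}=D\cdot\omega_{Z'}\ge0$. Thus $D_0$ lies in the forward cone of $Z'$. By Lemma \ref{nef} so does each $R_I$, and hence so does $R$. The light cone lemma now gives
\[
K_{Z'}^2\ge D_0^2\ge D^2\ge0,\qquad K_{Z'}\cdot\omega_{Z'}\ge D_0\cdot\omega_{Z'}\ge0.
\]
By \eqref{proj}, the last inequality is strict if $D\ne0$. All three claims follow.

\medskip
\noindent$\mathbf{b^+>1}$: Here $\kappa(X')\ge0$ automatically. Theorem \ref{facts}(2) gives $\SW_{Z'}(K_{Z'}-R_I)=1$ for $I\in G$. By Lemma \ref{nef},
\[
K_{Z'}^2-D_0^2=R\cdot(2K_{Z'}-R)=\frac{4}{|G|^2}\sum_{I,I'\in G}R_I\cdot(K_{Z'}-R_{I'})\ge0.
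\]
Hence $c(X')\ge D^2$.

Suppose that $\kappa(X')=0$. The classes $R_I$ and $K_{Z'}-R_I$ have non-negative areas that add up to zero. By Lemma \ref{nef} both vanish. So $D_0=0$, and $D=0$ by \eqref{proj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mono}]
If $n\ne1$, then $D=K_Z$ and $D^2=c(X)\ge0$. Moreover $D\ne0$ if $\kappa(X)\ge1$, and $D^2>0$ if $\kappa(X)=2$. Apply Theorem \ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1) and (2)]
Suppose that $\kappa(X)=2$. For any value of $n$ we have $D\ne0$ and $D^2\ge c(X)-1\ge0$. Theorem \ref{key} gives
\[
\kappa(X')\ge1,\qquad c(X')\ge c(X)-1.
\]
The second inequality is trivial if $\kappa(X)<2$. By the symmetry between $X$ and $X'$, this proves (2) and excludes the pairs $\{0,2\}$ and $\{-\infty,2\}$. The last sentence of (1) follows from Lemma \ref{irr}.
\end{proof}

\begin{remark}
This section uses only that $f$ preserves the cooriented contact structure of $Y$. Its results therefore also hold for surgeries with an arbitrary integer coefficient.
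\end{remark}

\section{$-4$-blow-downs as Klein bottle surgeries}\label{ex}

Let $V$ be a symplectic sphere of square $-4$ in a symplectic four-manifold $S$. Its \emph{$-4$-blow-down} $M$ is the symplectic sum \cite{G} of $S$ and $\CP$ along $V$ and a conic. It satisfies
\begin{equation}\label{bd}
K_M^2=K_S^2+1,\qquad K_M\cdot\omega_M=K_S\cdot\omega_S+\tfrac12\,\omega_S\cdot V,
\end{equation}
see \cite{D}, and $b^+(M)=b^+(S)$.

We also use the real blow-up of a Lagrangian surface \cite{R}. One blows up a small Darboux ball that meets the surface in $\R^2\subset\mathbb C^2$. The proper transform is again Lagrangian, and it is the connected sum of the original surface with $\RP$. It meets the exceptional sphere $E$ in a one-sided circle, and its mod $2$ class is the original class plus $E$.

\subsection{The local model}

For $S=S^2\times S^2$ and $M=\CP$, the next result gives the pair of manifolds that appears in \cite{AE}.

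\begin{prop}\label{model}
Let $M$ be obtained from $S$ by blowing down $m$ disjoint symplectic $-4$-spheres. Then a small symplectic blow-up $M\#m\CPb$ contains $m$ disjoint Lagrangian Klein bottles, and surgery along all of them gives a manifold orientation-preservingly diffeomorphic to $S$.
\end{prop}

\begin{proof}
The construction is local, so we take $m=1$. The complement of the conic $z_0^2+z_1^2+z_2^2=0$ is an open tubular neighborhood of $\RP\subset\CP$. Hence $M$ contains a Lagrangian $\RP$ with a Weinstein neighborhood $B$ such that $M\setminus\operatorname{int}B$ is diffeomorphic to the exterior of $V$ in $S$. The boundary of $B$ is the lens space $L(4,1)$ with its standard contact structure.

Perform a real blow-up inside $B$. This gives a Lagrangian Klein bottle $L$ in $Q=B\#\CPb$, with $E\cdot L=1$ modulo $2$. Let $Q'$ be the result of surgery along $L$ inside $Q$. It is a strong symplectic filling of the same contact manifold, and its Euler characteristic is $2$.

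We claim that $H_1(Q';\Z)=0$. Put $Q_0=Q\setminus\operatorname{int}N$ and consider the exact sequence
\[
H_2(Q)\to H_2(Q,Q_0)\cong\Z_2\to H_1(Q_0)\to H_1(Q)\to0.
\]
The first map is the mod $2$ intersection with $L$, so it is onto. Thus $\mu=0$ in $H_1(Q_0)$, and $H_1(Q_0)\cong H_1(Q)\cong\Z_2$.

The group $H_1(L;\Z_2)$ maps onto $H_1(Q)$. It is generated by $\beta$ and the one-sided circle $L\cap E$, which bounds a disc in $E$. Hence $\beta$ generates $H_1(Q_0)$. The new meridian is $\mu+\beta$, so $H_1(Q')=0$.

By McDuff's classification \cite[Theorem 1.7]{M}, a strong filling of the standard $L(4,1)$ is diffeomorphic to a blow-up either of $B$ or of the disc bundle $D_{-4}$ over $S^2$ with Euler number $-4$. As $H_1(Q')=0$ and the Euler characteristic is $2$, we get $Q'\cong D_{-4}$.

The surgered manifold is therefore obtained from $S$ by removing $D_{-4}$ and gluing it back by an orientation-preserving diffeomorphism of $L(4,1)$. Such a diffeomorphism is isotopic to the identity or to complex conjugation \cite{B}. Both extend over $D_{-4}$.
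\end{proof}

The invariants $\kappa$ and $c$ depend only on the oriented diffeomorphism type, and they are unchanged by blowing up. This gives the following.

\begin{cor}\label{real}
If $M$ is the $-4$-blow-down of one sphere in $S$, then there is a Klein bottle surgery from a manifold with invariants $(\kappa(M),c(M))$ to one with invariants $(\kappa(S),c(S))$.
\end{cor}

\subsection{The four pairs}

The $-4$-blow-downs below are known, see \cite{G}, \cite{FS2}, \cite{D} and \cite{DLW}. We include the short computations.

\begin{example}\label{ell}
Let $T$ be a relatively minimal K\"ahler elliptic surface with an irreducible nodal fiber $F$. Write $K_T=rF$ in rational cohomology. Let $S$ be the blow-up of $T$ at the node, and let $V$ be the proper transform of $F$. This is a sphere of square $-4$ in the class $F-2E$. By \eqref{bd},
\[
K_M^2=0,\qquad K_M\cdot\omega_M=(r+\tfrac12)\,\omega_S\cdot F.
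\]
A logarithmic transform of multiplicity $m$ along a smooth fiber of a generic rational elliptic surface is again rational, and it has $r=-1/m$.
\begin{itemize}
\item For $m=2$ we have $\kappa(S)=-\infty$, and $\kappa(M)=0$ by Lemma \ref{num}.
\item For $m=3$ we have $\kappa(S)=-\infty$, and $\kappa(M)\ge1$ by Lemma \ref{num}.
\item For an elliptic K3 surface $T$ we have $r=0$ and $\kappa(S)=0$, and $\kappa(M)\ge1$ by Lemma \ref{num}.
\end{itemize}
In the last two cases $\kappa(M)=1$, by Corollary \ref{real} and Theorem \ref{main}(1).
\end{example}

\begin{example}\label{e4}
The elliptic surface $E(4)$ has $\kappa=1$, $K^2=0$ and $K\cdot\omega>0$. It contains nine disjoint symplectic sections of square $-4$ \cite{G}. Let $M_j$ be the blow-down of $j\ge1$ of them. By \eqref{bd} and Lemma \ref{num} we have $c(M_j)\ge j$, so $\kappa(M_j)=2$. By Corollary \ref{real} and Theorem \ref{main}(2), in fact $c(M_j)=j$.
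\end{example}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Apply Corollary \ref{real}. Example \ref{ell} gives the pairs $\{-\infty,0\}$, $\{-\infty,1\}$ and $\{0,1\}$. The manifolds $E(4)$ and $M_1$ give $\{1,2\}$. The manifolds $M_1$ and $M_2$ give equality in (2).
\end{proof}

\subsection{From rational to general type}

We use the resolution of a degenerate Campedelli surface. Such degenerations are described in \cite{AP}.

\begin{proof}[Proof of Theorem \ref{iter}]
Let $g_1,g_2,g_3$ be a basis of $\Z_2^3$, and label the sides of a triangle in $\CP$ by these elements. Through the vertex where the sides $g_i$ and $g_j$ meet, draw a general line and label it $g_i+g_j$. Add a general line labelled $g_1+g_2+g_3$. The seven labels add up to zero. So they define a $\Z_2^3$-cover of the complement of the lines, in which the meridian of each line acts by its label.

Blow up the three vertices, with exceptional curves $F_1,F_2,F_3$. The labels at each vertex add up to zero, so the cover is unbranched along $F_i$. The branch divisor now has class $7H-3\sum F_i$. It has normal crossings, with different labels at each crossing. The cover therefore extends to a map $\pi$ from a smooth projective surface $S$ to the blown-up plane, and
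\[
K_S=\tfrac12\,\pi^*\Big(H-\sum F_i\Big),\qquad K_S^2=-4.
\]
The class $\pi^*(2H-\sum F_i)$ is nef, and its product with $K_S$ is $-4$. Hence $\kappa(S)=-\infty$.

The three labels met by $F_i$ generate a subgroup $\Z_2^2$. So $\pi^{-1}(F_i)$ has two components. Each is a $\Z_2^2$-cover of a sphere branched at three points, hence a sphere. Since $(\pi^*F_i)^2=-8$, each has square $-4$.

Choose a K\"ahler form on $S$, and let $M$ be the blow-down of these six disjoint spheres. By \eqref{bd},
\[
K_M^2=2,\qquad K_M\cdot\omega_M=\tfrac12\,\pi^*H\cdot\omega_S>0.
\]
Thus $\kappa(M)=2$ by Lemma \ref{num}. By Proposition \ref{model}, six surgeries lead from $M\#6\CPb$ to a symplectic manifold diffeomorphic to $S$. Lemma \ref{irr}, applied six times, shows that $S$ is not irrational ruled. So $S$ is rational, and $K_S^2=-4$ gives $S\cong\CP\#13\CPb$. Reversing the surgeries completes the proof.
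\end{proof}

\section{Odd exceptional classes when $b^+>1$}\label{odd}

In this section $b^+(X)>1$. We denote the exceptional classes of $X$ by $E_i$ and those of $X'$ by $e_j$.

\begin{lemma}\label{pairs}
If $B$ is the sum of two distinct odd exceptional classes of $X$, then $B'$ is the sum of two distinct odd exceptional classes of $X'$.
\end{lemma}

\begin{proof}
By Theorem \ref{sw} we have $\SW_{X'}(B')=1$. Write $B'=R+\sum m_je_j$ with $R\in H^2(Z';\Z)$. Then $\SW_{Z'}(R)=\SW_{Z'}(K_{Z'}-R)=1$. By Lemma \ref{nef},
\[
R^2\ge0,\qquad d(R)=-R\cdot(K_{Z'}-R)\le0.
\]
Since $d(B')=0$, it follows that $d(R)=0$ and that every $m_j$ is $0$ or $1$. The number of $j$ with $m_j=1$ is $2+R^2\ge2$.

Among the classes $e_j$ with $m_j=1$ there is therefore either an even class or a pair of odd classes. Let $A_1'$ be this class or the sum of this pair, and put $A_2'=B'-A_1'$. Both classes are even, and both have invariant $1$ by Theorem \ref{facts}(3).

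By Theorem \ref{sw}, the corresponding classes $A_1,A_2$ of $X$ have invariant $1$, and $A_1+A_2=B$. Their projections to $H^2(Z;\Z)$ add up to zero, so they vanish by Lemma \ref{nef}. The inequalities $d(A_i)\ge0$ then force all their coefficients to be $0$ or $1$. So $A_1$ is a non-empty even sub-sum of $B$, which means $A_1=B$. Since $B^2=-2$, the class $B'=A_1'$ is the sum of a pair of odd classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
Assume that $n\ge2$, and let $E_1,\dots,E_n$ be the odd exceptional classes of $X$. By Lemma \ref{pairs} and symmetry, the sums of two distinct odd exceptional classes form the same subset of $H^2(X;\R)$ for $X$ and for $X'$. Hence $X'$ also has exactly $n$ odd exceptional classes, say $e_1,\dots,e_n$. Adding all the pairs shows that
\[
\Sigma:=E_1+\dots+E_n=e_1+\dots+e_n
\]
in real cohomology.

We claim that if $n=3$ or $n\ge5$, then $E_1=e_j$ in real cohomology for some $j\le n$. For $n=3$ this follows from $E_1=\Sigma-(E_2+E_3)$.

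For $n\ge5$, the $n-1$ classes $E_1+E_i$ have pairwise product $-1$. So they correspond to $n-1$ pairwise intersecting two-element subsets of $\{e_1,\dots,e_n\}$. Four or more such subsets have a common element $e_j$. They are then all the subsets containing $e_j$. Adding them gives
\[
(n-2)E_1+\Sigma=(n-2)e_j+\Sigma,
\]
which proves the claim.

We now derive a contradiction from the claim. Since $X$ has an odd class, the exact sequence of the pair $(X,W)$ gives $H_1(W;\Z)\cong H_1(X;\Z)$, as in the proof of Proposition \ref{model}. So $H^2(W;\Z)$ is torsion free, and $E_1|_W=e_j|_W$ as integral classes.

The restriction of an odd class to $N$ is dual to a fiber disc. Thus $E_1|_Y$ is dual to the meridian $\mu$ of $L$, while $e_j|_Y$ is dual to the meridian $\mu+\beta$ of $L'$. These differ in $H_1(Y;\Z)$, a contradiction. Hence $n\in\{0,1,2,4\}$.

It remains to realize the four values.
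\begin{itemize}
\item $n=1$: The manifold $M_1$ of Example \ref{e4} is simply connected \cite{G}, and it is minimal since $c(M_1)=K_{M_1}^2$. Take the real blow-up of its Lagrangian $\RP$.
\item $n=0$: Surgery along the previous Klein bottle gives a Klein bottle in a manifold diffeomorphic to $E(4)$, which is minimal.
\item $n=2$: Take two real blow-ups of a Lagrangian sphere in a K3 surface.
\item $n=4$: Blow up three small equal balls inside a Darboux ball of a K3 surface. By \cite{SS}, the result contains a Lagrangian $\RP$ in the mod $2$ class $E_1+E_2+E_3$. Take its real blow-up.\qedhere
\end{itemize}
\end{proof}

\begin{thebibliography}{DHN}

\bibitem[AE]{AE} N. Adaloglou and J. D. Evans, \emph{Lagrangian Klein bottles in $S^2\times S^2$}, preprint.

\bibitem[AP]{AP} V. Alexeev and R. Pardini, \emph{Explicit compactifications of moduli spaces of Campedelli and Burniat surfaces}, arXiv:0901.4431.

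\bibitem[A]{A} D. Auroux, \emph{Some open questions about symplectic 4-manifolds, singular plane curves and braid group factorizations}, European Congress of Mathematics, Eur. Math. Soc., 2005.

\bibitem[B]{B} F. Bonahon, \emph{Diff\'eotopies des espaces lenticulaires}, Topology \textbf{22} (1983).

\bibitem[DHN]{DHN} X. Dai, B. Hao and S. Ning, \emph{Geography of Klein bottle Luttinger surgery}, arXiv:2611.23681.

\bibitem[D]{D} J. G. Dorfmeister, \emph{Kodaira dimension of fiber sums along spheres}, Geom. Dedicata \textbf{177} (2015).

\bibitem[DLW]{DLW} J. G. Dorfmeister, T.-J. Li and W. Wu, \emph{Stability and existence of surfaces in symplectic 4-manifolds with $b^+=1$}, J. Reine Angew. Math. \textbf{742} (2018).

\bibitem[FS1]{FS1} R. Fintushel and R. Stern, \emph{Immersed spheres in 4-manifolds and the immersed Thom conjecture}, Turkish J. Math. \textbf{19} (1995).

\bibitem[FS2]{FS2} R. Fintushel and R. Stern, \emph{Rational blowdowns of smooth 4-manifolds}, J. Differential Geom. \textbf{46} (1997).

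\bibitem[G]{G} R. Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. \textbf{142} (1995).

\bibitem[HL]{HL} C.-I Ho and T.-J. Li, \emph{Luttinger surgery and Kodaira dimension}, Asian J. Math. \textbf{16} (2012).

\bibitem[I]{I} N. Iida, \emph{On Auroux's Luttinger-surgery uniqueness question}, arXiv:2609.29561.

\bibitem[KM]{KM} P. Kronheimer and T. Mrowka, \emph{Monopoles and three-manifolds}, Cambridge University Press, 2007.

\bibitem[LB]{LB} C. LeBrun, \emph{Four-manifolds, curvature bounds, and convex geometry}, in: Riemannian topology and geometric structures on manifolds, Birkh\"auser, 2009.

\bibitem[L1]{L} T.-J. Li, \emph{Symplectic 4-manifolds with Kodaira dimension zero}, J. Differential Geom. \textbf{74} (2006).

\bibitem[L2]{L2} T.-J. Li, \emph{Smoothly embedded spheres in symplectic 4-manifolds}, Proc. Amer. Math. Soc. \textbf{127} (1999).

\bibitem[LL]{LL} T.-J. Li and A.-K. Liu, \emph{The equivalence between SW and Gr in the case where $b^+=1$}, Internat. Math. Res. Notices (1999).

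\bibitem[M]{M} D. McDuff, \emph{The structure of rational and ruled symplectic 4-manifolds}, J. Amer. Math. Soc. \textbf{3} (1990).

\bibitem[N]{N} S. Nemirovski, \emph{Homology class of a Lagrangian Klein bottle}, Izv. Math. \textbf{73} (2009).

\bibitem[R]{R} A. Rieser, \emph{Lagrangian blow-ups, blow-downs, and applications to real packing}, J. Symplectic Geom. \textbf{12} (2014).

\bibitem[Sh]{Sh} V. Shevchishin, \emph{Lagrangian embeddings of the Klein bottle and combinatorial properties of mapping class groups}, Izv. Math. \textbf{73} (2009).

\bibitem[SS]{SS} V. Shevchishin and G. Smirnov, \emph{Symplectic triangle inequality}, Proc. Amer. Math. Soc. \textbf{148} (2020).

\bibitem[T1]{T1} C. H. Taubes, \emph{The Seiberg--Witten invariants and symplectic forms}, Math. Res. Lett. \textbf{1} (1994).

\bibitem[T2]{T2} C. H. Taubes, \emph{$\mathrm{SW}\Rightarrow\mathrm{Gr}$: from the Seiberg--Witten equations to pseudo-holomorphic curves}, J. Amer. Math. Soc. \textbf{9} (1996).

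\bibitem[W]{W} J.-Y. Welschinger, \emph{Effective classes and Lagrangian tori in symplectic four-manifolds}, J. Symplectic Geom. \textbf{5} (2007).

\end{thebibliography}

\end{document}
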